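\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[lema]{Remark}
\newcommand{\ku}{\Bbbk}
\newcommand{\Sn}{\mathbb S}
\newcommand{\ba}{\mathbf a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\toba}{\mathcal B}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Representations of Hopf algebras of dimension 13824]{On the Hopf algebras of dimension 13824\\ with coradical $\ku^{\Sn_4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple modules over every finite dimensional Hopf algebra whose coradical is the function algebra of $\Sn_4$. For the algebras attached to the transpositions we also decompose the Verma modules and compute the dimensions of the projective covers, for all values of the parameter. A general member of this family has four simple modules, of dimensions $1$, $23$, $23$ and $48$. The last one is projective, and it persists exactly off a cubic hypersurface.
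\end{abstract}

\maketitle

\section*{Introduction}

Andruskiewitsch and Vay \cite{AV2} attached to the transpositions of $\Sn_n$ a family of Hopf algebras $\cA_{[\ba]}$, depending on scalars $a_{ij}$. For $n=3$ these have dimension $72$ and exhaust the finite dimensional non-semisimple Hopf algebras with coradical $\ku^{\Sn_3}$ \cite{AV1}. The main results of \cite{AV2}, Theorems 1 and 2, concern this case. They give one simple module for each class of an equivalence relation on $\Sn_3$, called linkage, and identify its projective cover with a Verma module.

Since then, Vay \cite{V} has found all indecomposable modules and the Green ring for $n=3$ and generic $\ba$. Pogorelsky and Vay \cite{PV} have classified the simple modules over the analogous algebras for the tetrahedron rack. Representations of deformed Fomin--Kirillov algebras, in which the squares of the generators are one scalar, are studied in \cite{HV,AH}. For $n\ge6$ the relevant Nichols algebras are infinite dimensional \cite{AAHLRV}, so the liftings of finite dimension left to consider are those with $n=4$ or $5$. Garc\'ia Iglesias and Vay \cite{GV} proved that the finite dimensional non-semisimple Hopf algebras with coradical $\ku^{\Sn_4}$ form three families, one of them being $\cA_{[\ba]}$. To our knowledge their simple modules have not been determined.

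We determine them here, for the three families and all parameters. The case $n=5$ is not treated. The answer for $\cA_{[\ba]}$, Theorem \ref{thm:main}, differs from that for $n=3$ in two ways.

\medbreak
$\bullet$ Unless the isotropy group of $\ba$ has order divisible by $4$, one linkage class carries two simple modules instead of one.

\medbreak
$\bullet$ There is one more simple module if and only if
\begin{equation}\label{eq:gamma}
\gamma=\det\begin{pmatrix}1&1&1\\ a_{12}+a_{34}&a_{13}+a_{24}&a_{14}+a_{23}\\ a_{12}a_{34}&a_{13}a_{24}&a_{14}a_{23}\end{pmatrix}
\end{equation}
is not zero. This module is projective and has dimension $48$. Classically, $\gamma=0$ says that the three pairs $\{a_{ij},a_{kl}\}$ are in involution.

\medbreak
Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:LP} we construct two modules $L$ and $P$ that depend polynomially on $\ba$; the existence of $L$ was suggested by the elliptic representations of deformed Fomin--Kirillov algebras, see \cite{KM}. In Section \ref{sec:simple} we classify the simple modules for $\ba$ in a dense open set, and reach the other parameters by specializing characters. Section \ref{sec:other} deals with the remaining two families.

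\subsection*{Conventions}
The field $\ku$ is algebraically closed of characteristic $0$, and modules are finite dimensional. We write $[M]$ for the class of $M$ in the Grothendieck group, $[M:S]$ for the multiplicity of a simple module $S$ in $M$, and $\cP(S)$ for the projective cover of $S$. Permutations are composed from right to left. The letters $i,j,k,l$ denote an arbitrary ordering of $1,2,3,4$, and we abbreviate
$$w=(ijkl),\qquad w'=(jikl),\qquad \tau=(ij)(kl).$$

\section{Preliminaries}\label{sec:prelim}

\subsection{The Hopf algebras $\cA_{[\ba]}$}

Let $\ba=(a_t)\in\ku^6$ be indexed by the transpositions of $\Sn_4$, and put $a_{ij}=a_{(ij)}$. The algebra $A=\cA_{[\ba]}$ is generated by $\ku^{\Sn_4}$ and elements $x_t$, with relations $\delta_gx_t=x_t\delta_{tg}$ and
\begin{gather*}
x_t^2=f_t:=\sum_{g}(a_t-a_{g^{-1}tg})\delta_g,\qquad x_{(ij)}x_{(kl)}+x_{(kl)}x_{(ij)}=0,\\
x_{(ij)}x_{(ik)}+x_{(ik)}x_{(jk)}+x_{(jk)}x_{(ij)}=0 .
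\end{gather*}
Only differences of the $a_t$ occur, so we drop the normalization $\sum a_t=0$ of \cite{AV2}. The coproduct of $x_t$ is $x_t\ot1+\sum_h\sgn(h)\delta_h\ot x_{h^{-1}th}$. The \emph{Verma modules} are the $M_g=A\delta_g$, and $\ku_e$ is the trivial module.

Let $\toba_n$ be the Nichols algebra of the transpositions of $\Sn_n$. For $n=3,4$ it is defined by the quadratic relations above with $\ba=0$. We use two known facts.

\begin{itemize}
\item $\dim\toba_3=12$, $\dim\toba_4=576$, and $\toba_4$ is free over its subalgebra $\toba_3$ \cite{MS,G}.
\item $\gr A\simeq\toba_4\#\ku^{\Sn_4}$ for every $\ba$ \cite{GV}.
\end{itemize}

Thus a monomial basis of $\toba_4$, multiplied by the $\delta_g$, is a basis of $A$. The structure constants are polynomials in $\ba$, since they come from rewriting with the relations. Also $\dim\delta_gA=576$ for all $g$.

There is an anti-automorphism of $A$ fixing all $\delta_g$ and $x_t$. It turns the dual space of a module $M$ into a module $M^\dagger$.

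\begin{lema}\label{le:symmetric}
The algebra $A$ is symmetric. Hence $A^\dagger\simeq A$ and, for $S$ simple, $\cP(S)$ is the injective hull of $S$ and $\dim\cP(S)=[A:S]$.
\end{lema}

\begin{proof}
A finite dimensional unimodular Hopf algebra whose antipode has inner square is symmetric \cite{OS}. Here the square of the antipode sends $x_t$ to $-x_t$, so it is conjugation by $\sgn$. Let $\Lambda\ne0$ be a left integral. The character by which $A$ acts on $\Lambda$ from the right kills the $x_t$ and is evaluation at some $h$ on $\ku^{\Sn_4}$. So $\Lambda=\delta_e\Lambda\delta_h$. The leading term of $\Lambda$ is $b\delta_h$, with $b\in\toba_4$ killed by all the $x_t$. Then $b$ spans the top component of $\toba_4$. This is a one-dimensional Yetter--Drinfeld module, so its degree is central in $\Sn_4$. Therefore $h=e$.
\end{proof}

\begin{Rem}\label{rem:closed}
Consider modules $X_1,\dots,X_r$ given by matrices that are polynomial in $\ba$, and integers $c_1,\dots,c_r$. The set of $\ba$ for which $\sum c_\nu[X_\nu]=0$ is Zariski closed. Indeed, in characteristic $0$ this equality is equivalent to the corresponding equality of traces for all words in the generators.
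\end{Rem}

\subsection{Modules and the Cayley graph}

Join $g,h\in\Sn_4$ by an edge if $h=tg$ for a transposition $t$, and call $f(g,h)=f_t(g)=f_t(h)$ the \emph{label} of the edge. There are five types of edges.
$$
\begin{array}{c|c|c|c}
\text{type}&\text{lower end}&\text{upper end}&\text{label}\\\hline
\mathrm{I}&e&(kl)&0\\
\mathrm{II}&(kl)&(ij)(kl)&0\\
\mathrm{III}&(kl)&(ikl)&a_{ik}-a_{il}\\
\mathrm{IV}&(jkl)&(ijkl)&a_{ij}-a_{il}\\
\mathrm{V}&(ij)(kl)&(ijkl)&a_{ik}-a_{jl}
\end{array}
$$
The \emph{linkage classes} of \cite{AV2} are the connected components of the subgraph of edges with non-zero label.

A module $M$ consists of spaces $M[g]=\delta_gM$ and of \emph{arrows} $x_{h,g}:M[g]\to M[h]$, for adjacent $g$ and $h$, such that
\begin{align}
\label{eq:R1}x_{g,h}x_{h,g}&=f(g,h),\\
\label{eq:R2}\textstyle\sum_u x_{h,u}x_{u,g}&=0\qquad(g\ne h),
\end{align}
where $u$ runs over the common neighbours of $g$ and $h$. We call \eqref{eq:R2} the \emph{relation $g\to h$}. It takes place in a right coset of a point stabilizer or of a group $\langle(ij),(kl)\rangle$. The cosets containing $e$ are the stabilizers $T_i\simeq\Sn_3$ of the points $i$, and the groups $\langle(ij),(kl)\rangle$. The others are the twelve \emph{hexads}
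$$H_{kl}=\{g:g(k)=l\}=\{(kl),\ (jkl),\ (ikl),\ \tau,\ w,\ w'\}$$
and the \emph{squares} $\{(jl),(jkl),(ijl),w\}$ and $\{\tau,(jk)(il),w,w^{-1}\}$.

\subsection{The parameters}

Let $\Sn_4^\ba$ be the isotropy group of $\ba$ under conjugation. The paths from $(kl)$ to $w$ through $(jkl)$ and through $(ikl)$ have products of labels
$$\pi=(a_{ij}-a_{il})(a_{jk}-a_{jl}),\qquad \pi'=(a_{jk}-a_{ij})(a_{ik}-a_{il}).$$
We set
$$D_{ijkl}=\pi'-\pi=(a_{ij}-a_{ik})(a_{ij}-a_{jk})-(a_{ij}-a_{il})(a_{ij}-a_{jl}).$$
This is symmetric in $i,j$ and antisymmetric in $k,l$. We say that $\ba$ is \emph{regular} if the $a_t$ are pairwise distinct and no $D_{ijkl}$ vanishes. We write $\gamma_{ijkl}=\pm\gamma$ for the determinant \eqref{eq:gamma} with $i,j,k,l$ in place of $1,2,3,4$.

\begin{lema}\label{le:parameters}
\begin{enumerate}
\item[(a)] All $D_{ijkl}$ vanish if and only if $4$ divides $|\Sn_4^\ba|$. This happens if and only if $a_{ij}=a_{kl}$ for all orderings or, after renumbering, $a_{13}=a_{14}=a_{23}=a_{24}$.
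\item[(b)] If $D_{ijkl}\neq0$, then $(kl)$, $\tau$ and the six $4$-cycles lie in one linkage class.
\item[(c)] The polynomial $\gamma$ is irreducible. So the regular parameters are dense in $\{\gamma=0\}$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) Write $(a_{12},a_{34})$, $(a_{13},a_{24})$, $(a_{14},a_{23})$ as $(p_\nu+q_\nu,p_\nu-q_\nu)$ with $\nu=1,2,3$. Then
$$\tfrac12D_{1234}=\bigl(q_3(p_1-p_2)-q_1q_2\bigr)+\bigl(q_2(p_3-p_1)+q_1q_3\bigr).$$
The group $\Sn_4$ permutes the indices $\nu$ and changes the signs of any two $q_\nu$. Hence all $D_{ijkl}$ vanish if and only if $q_1q_2=0=q_3(p_1-p_2)$, together with the permuted equations. This gives the two loci in the statement. They are the fixed loci of the subgroups isomorphic to $(\mathbb Z/2)^2$, and a parameter fixed by a $4$-cycle lies in the second one.

(b) As $\pi\ne\pi'$, the vertex $(kl)$ is linked to $w$. The paths from $\tau$ to $(ikl)$ through $w$ and $w'$ have products of labels $(a_{ik}-a_{jl})(a_{jk}-a_{ij})$ and $(a_{jk}-a_{il})(a_{ij}-a_{jl})$, whose difference is again $D_{ijkl}$. Exchanging $i,j$ or $k,l$, we see that $H_{kl}\cup H_{lk}$ lies in one class. The $4$-cycle $(ikjl)$ is joined to $(jlk)$ and $(ikl)$ by edges with labels $a_{ik}-a_{il}$ and $a_{jl}-a_{jk}$, which are not both zero. The same applies to its inverse.

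(c) The cubic $\gamma$ has degree one in each variable. If it had a linear factor, every monomial of $\gamma$ would contain exactly one variable of that factor. But any two variables occur together in some monomial, and none occurs in all. Finally, the non-regular locus is a union of hypersurfaces of degree at most $2$.
\end{proof}

When $4\nmid|\Sn_4^\ba|$, we denote by $C_0$ the linkage class of the $4$-cycles. Otherwise no class is called $C_0$.

\section{Two families of modules}\label{sec:LP}

Below we define arrows that are polynomial in $\ba$, between spaces that have the same dimension at all $g\ne e$. In both cases \eqref{eq:R1} is immediate. The next remark shortens the verification of \eqref{eq:R2}.

\begin{Rem}\label{rem:check}
It suffices to check the relations in the cosets containing $e$ and, for all orderings, the relations
$$(kl)\to w,\qquad w\to(kl),\qquad w\to w',\qquad (jl)\to w,\qquad w\to w^{-1}.$$
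To see this we may restrict $\ba$ to a dense open set. In a square the arrows are then invertible, and one relation implies the other three. In $H_{kl}$, let $y$ be the sum of all arrows. The relations say that $y^2$ is the non-zero scalar $a_{ik}+a_{jk}-a_{il}-a_{jl}$. The map $y$ exchanges the even and odd parts, which have equal dimension. So it is enough to know this on the odd part.
\end{Rem}

\subsection{The module $L$}

Let $L[e]=0$. The spaces $L[(kl)]$, $L[(ikl)]$, $L[\tau]$, $L[w]$ are lines, spanned respectively by
$$v_{kl}=-v_{lk},\qquad v_{ikl}=v_{kli},\qquad v_\tau,\qquad v_{ijkl}=-v_{jkli}.$$
The arrows are as follows.
$$
\begin{array}{c|l|l}
&\text{upwards}&\text{downwards}\\\hline
\mathrm{II}&v_{kl}\mapsto0&v_\tau\mapsto D_{ijkl}\,v_{kl}\\
\mathrm{III}&v_{kl}\mapsto v_{ikl}&v_{ikl}\mapsto(a_{ik}-a_{il})v_{kl}\\
\mathrm{IV}&v_{jkl}\mapsto v_{ijkl}&v_{ijkl}\mapsto(a_{ij}-a_{il})v_{jkl}\\
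\mathrm{V}&v_\tau\mapsto(a_{ik}-a_{jl})v_{ijkl}&v_{ijkl}\mapsto v_\tau
\end{array}
$$

\begin{lema}
For every $\ba$, $L$ is an $A$-module of dimension $23$.
\end{lema}

\begin{proof}
The five relations of Remark \ref{rem:check} read
\begin{gather*}
v_{ijkl}+v_{jkli}=0,\qquad \pi-\pi'+D_{ijkl}=0,\qquad (a_{il}-a_{ij})+(a_{ij}-a_{jk})+(a_{jk}-a_{il})=0,\\
v_{ijkl}-v_{klij}=0,\qquad (a_{jl}-a_{ik})(v_{jilk}+v_{kjil})=0.
\end{gather*}
The relation $(kl)\to(ik)$ reads $(a_{il}-a_{kl})(v_{ik}+v_{ki})=0$. The relation $(ikl)\to(ilk)$ holds because the three labels of type III at $(ikl)$ add up to zero. Both paths from $(kl)$ to $(ij)$ vanish.
\end{proof}

\subsection{The module $P$}

All spaces $P[g]$ have dimension $2$.
\begin{itemize}
\item $P[e]$ is spanned by vectors $e_{ij}=e_{ji}=e_{kl}$ with $e_{12}+e_{13}+e_{14}=0$. It carries the alternating form $\omega(e_{ij},e_{ik})=\gamma_{ijkl}$.
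\item $P[(kl)]$ has basis $n_{kl},m_{kl}$, and $P[(ikl)]$ has basis $n_{ikl},m_{ikl}$. These vectors are invariant under cyclic permutations of their indices.
\item $P[\tau]$ has basis $n_{ij|kl},m_{ij|kl}$. These vectors are symmetric in each pair of indices and change sign when the pairs are exchanged.
\item $P[w]$ has basis $u=u_{ijkl}$, $u'=u_{jkli}$, with the rule $u_{klij}=-u_{ijkl}$.
\end{itemize}
Put $\beta_{ikl}=a_{ij}(a_{jk}-a_{jl})+a_{ik}a_{jl}-a_{il}a_{jk}$. The arrows are as follows.
$$
\begin{array}{c|l|l}
&\text{upwards}&\text{downwards}\\\hline
\mathrm{I}&z\mapsto2\omega(e_{kl},z)\,n_{kl}&n_{kl}\mapsto0,\quad m_{kl}\mapsto e_{kl}\\\hline
\mathrm{II}&n_{kl}\mapsto-n_{ij|kl},\quad m_{kl}\mapsto0&n_{ij|kl}\mapsto0,\quad m_{ij|kl}\mapsto m_{kl}\\\hline
\mathrm{III}&n_{kl}\mapsto n_{ikl}&n_{ikl}\mapsto(a_{ik}-a_{il})n_{kl}\\
&m_{kl}\mapsto(a_{ik}-a_{il})m_{ikl}-\beta_{ikl}n_{ikl}&m_{ikl}\mapsto m_{kl}+\beta_{ikl}n_{kl}\\\hline
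\mathrm{IV}&n_{jkl}\mapsto u&u\mapsto(a_{ij}-a_{il})n_{jkl}\\
&m_{jkl}\mapsto a_{ik}u+(a_{ij}-a_{il})u'&u'\mapsto m_{jkl}-a_{ik}n_{jkl}\\\hline
\mathrm{V}&n_{ij|kl}\mapsto u+u'&u\mapsto m_{ij|kl}-a_{jl}n_{ij|kl}\\
&m_{ij|kl}\mapsto a_{ik}u+a_{jl}u'&u'\mapsto-m_{ij|kl}+a_{ik}n_{ij|kl}
\end{array}
$$

\begin{lema}\label{le:P}
For every $\ba$, $P$ is an $A$-module of dimension $48$, generated by the six vectors $n_{kl}$. If $\gamma\ne0$, then $P$ is simple.
\end{lema}

\begin{proof}
Expanding, one finds $\beta_{ilk}=-\beta_{ikl}$ and
\begin{gather}
\label{eq:b1}\beta_{ikl}=a_{jl}(a_{ik}-a_{il})+\pi,\qquad \beta_{jkl}=a_{ik}(a_{jk}-a_{jl})-\pi',\\
\label{eq:b2}\beta_{ikl}+\beta_{kli}+\beta_{lik}=0,\qquad (a_{ik}-a_{il})\beta_{lik}-(a_{il}-a_{kl})\beta_{ikl}=\gamma_{ijkl}.
\end{gather}
For the first three relations of Remark \ref{rem:check} we list the images along the three paths, using \eqref{eq:b1}. Here $\bar u=u_{jikl}$ and $\bar u'=u_{iklj}$. Every row adds up to zero.
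{\small
$$
\begin{array}{c|c|c|c}
&\text{through }(jkl)&\text{through }(ikl)&\text{through }\tau\\\hline
n_{kl}&u&u'&-u-u'\\
m_{kl}&\pi'u+\pi u'&-\pi'u-\pi u'&0\\\hline
u&\pi n_{kl}&-m_{kl}-\pi n_{kl}&m_{kl}\\
u'&m_{kl}-\pi'n_{kl}&\pi'n_{kl}&-m_{kl}\\\hline
u&(a_{ij}-a_{il})\bar u'&(a_{jl}-a_{jk})\bar u+(a_{jl}-a_{ij})\bar u'&(a_{jk}-a_{jl})\bar u+(a_{il}-a_{jl})\bar u'\\
u'&(a_{ij}-a_{ik})\bar u+(a_{il}-a_{ik})\bar u'&(a_{jk}-a_{ij})\bar u&(a_{ik}-a_{jk})\bar u+(a_{ik}-a_{il})\bar u'
\end{array}
$$}%
The path from $(jl)$ to $w$ through $(jkl)$ sends $n_{jl}$ to $u$, and $m_{jl}$ to
$$\bigl(a_{ik}(a_{ij}+a_{kl}-a_{il}-a_{jk})-a_{ij}a_{kl}+a_{il}a_{jk}\bigr)u+(a_{ij}-a_{il})(a_{kl}-a_{jk})u'.$$
The other path results from the substitution $i\leftrightarrow k$, $j\leftrightarrow l$, which fixes these coefficients and negates $u$ and $u'$. The two paths from $w$ to $w^{-1}$ send $u$ to $(a_{ik}-a_{jl})u_{ilkj}$ and $(a_{ik}-a_{jl})u_{kjil}$, which cancel. Rotating the indices gives the same for $u'$.

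We turn to the cosets containing $e$. The relations starting or ending at $e$ follow from $e_{ij}=e_{kl}$ and $e_{ik}+e_{kl}+e_{il}=0$. Both paths from $(kl)$ to $(ij)$ vanish. The path from $(ikl)$ to $(ilk)$ through $(kl)$ is
$$n_{ikl}\mapsto(a_{ik}-a_{il})n_{ilk},\qquad m_{ikl}\mapsto(a_{il}-a_{ik})m_{ilk}+2\beta_{ikl}n_{ilk},$$
and the cyclic sum is zero by \eqref{eq:b2}. The sum of the two paths from $(kl)$ to $(ik)$ through $3$-cycles kills $n_{kl}$ and, by \eqref{eq:b2}, sends $m_{kl}$ to $2\gamma_{ijkl}n_{ik}$. The path through $e$ is the opposite map. So $P$ is a module, and the table of arrows shows that the $n_{kl}$ generate it.

Let $E\ne0$ be a submodule; we claim that $E[e]\ne0$. A homogeneous vector with non-zero $m$-coordinate is carried by downward arrows to a non-zero vector of $P[e]$. A non-zero vector of $P[w]$ has an image with non-zero $m$-coordinate in $P[(jkl)]$ or $P[(ikl)]$. Each vector $n$ is carried upwards to a non-zero vector at a $4$-cycle. This proves the claim.

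If $\gamma\neq0$, it follows that $E$ contains $n_{ij}$ and $n_{kl}$ for some ordering. Then $E$ contains successively all $n_{ikl}$, all $u_{ijkl}$, all $m_{ikl}$, the space $P[e]$, and all $n_{kl}$. Hence $E=P$.
\end{proof}

\subsection{The composition factors of $L$}

For a linkage class $C\ne\{e\}$, let $L_C$ be obtained from $L$ by keeping the spaces $L[g]$, $g\in C$, and the arrows between them. Put $L_{\{e\}}=\ku_e$.

\begin{prop}\label{prop:factors}
Each $L_C$ is a simple module, and $[L]=\sum_{C\ne\{e\}}[L_C]$. Moreover, $L_C^\dagger\simeq L_C$ for every class other than $C_0$, while $L_{C_0}^\dagger\not\simeq L_{C_0}$.
\end{prop}

\begin{proof}
As $\dim L[g]\le1$, the composition factors of $L$ are its restrictions to the strongly connected components of the directed graph of non-zero arrows. Each such component is a union of linkage classes.

Call a set of vertices \emph{balanced} if every closed path in it acts on $L$ by the same scalar as the reversed path. This is a closed condition on $\ba$. In a balanced component the reverse of a non-zero arrow is non-zero, so the component is a single class $C$. Moreover $L_C$ and $L_C^\dagger$ then have the same character, and are isomorphic. A set $U$ containing only edges of types III and IV is balanced if there is $b:U\to\ku^\times$ such that
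\begin{equation}\label{eq:balance}
b(\text{upper end})=\text{label}\cdot b(\text{lower end})\qquad\text{for all edges in }U.
\end{equation}

\emph{Suppose that $4$ divides $|\Sn_4^\ba|$.} We show that $\Sn_4-\{e\}$ is balanced. We may take $\ba$ general in one of the two loci of Lemma \ref{le:parameters} (a).

On the first locus no non-zero arrow leaves a double transposition, so these vertices can be ignored. With $p=a_{ij}$, $q=a_{ik}$, $r=a_{il}$, a solution of \eqref{eq:balance} on the other twenty is
$$b((kl))=(p-q)(p-r),\quad b((ikl))=(p-q)(p-r)(q-r),\quad b(w)=(p-r)^2(p-q)(r-q).$$
Note that the arrows inside $T_i$ involve only three of the $a_t$, and these take arbitrary values on this locus. Hence $T_i-\{e\}$ is balanced for \emph{every} $\ba$.

On the second locus we may assume $a_{13}=a_{14}=a_{23}=a_{24}=0$. No non-zero arrow enters $(12)$ or $(34)$. None leaves $(12)(34)$, and none leaves the square $\{(13)(24),(14)(23),(1324),(1423)\}$. This square is balanced: its closed paths are words of even degree in each of two anticommuting generators. On the remaining sixteen vertices a solution of \eqref{eq:balance} is
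$$b((jk))=(-1)^{j+k},\qquad b((ijk))=(-1)^{j+k}a_{ij},\qquad b(w)=(-1)^{j+l}a_{12}a_{34},$$
where $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$.

\emph{Suppose that $4\nmid|\Sn_4^\ba|$.} By Lemma \ref{le:parameters} (b), $C_0$ contains the $4$-cycles and both ends of each non-zero arrow of type II. Such an arrow exists, and it vanishes in $L^\dagger$. So $L_{C_0}\not\simeq L_{C_0}^\dagger$. It remains to show that the component of any $g\notin C_0$ is balanced.

If $g$ is a double transposition, no non-zero arrow leaves it. If $g=(jkl)$, its edges of type IV have label zero, so $a_{ij}=a_{ik}=a_{il}$. Whenever these equalities hold, all edges leaving $T_i$ have label zero. Then $T_i$ is disjoint from $C_0$, no non-zero arrow enters $T_i$, and the components meeting $T_i$ lie in the balanced set $T_i-\{e\}$. Finally, let $g$ be a transposition in no such $T_i$. The $3$-cycles adjacent to $g$ belong to $C_0$, so no non-zero arrow enters $g$.
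\end{proof}

\section{Simple and Verma modules over $\cA_{[\ba]}$}\label{sec:simple}

\subsection{Case $\ba$ regular}

In this subsection $\ba$ is regular. The arrows of types III, IV and V are bijective on any module $M$, so $d(M)=\dim M[g]$ is the same for all $g\ne e$. The modules $L$ and $L^\dagger$ are simple and not isomorphic.

Let $s$ be a transposition fixing $r$. We write $p^r_s:M[s]\to M[w]$ for the path through the $3$-cycle that is adjacent to $w$ and fixes $r$. The relations $(jl)\to w$ and $(ik)\to w$ say that
\begin{equation}\label{eq:diag}
p^i_{jl}=-p^k_{jl},\qquad p^j_{ik}=-p^l_{ik}.
\end{equation}

Let $H=H_{kl}$. The algebra given by the vertices and arrows of $H$, with the relations \eqref{eq:R1} and \eqref{eq:R2}, has dimension at most $6\dim\toba_3=72$. The restrictions $L|_H$ and $L^\dagger|_H$ are non-isomorphic simple modules of dimension $6$ over it. So this algebra is a product of two matrix algebras, and
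$$M|_H=M_H^+\oplus M_H^-,$$
where $M_H^+$ is a multiple of $L|_H$ and $M_H^-$ is a multiple of $L^\dagger|_H$. In particular $M_H^-[\tau]=\ker x_{(kl),\tau}$. In $L^\dagger$ the three paths from $(kl)$ to $w$ act by the non-zero scalars $\pi$, $-\pi'$, $D_{ijkl}$. Therefore
\begin{equation}\label{eq:rho}
\rho=-p^j_{kl}(p^i_{kl})^{-1}\quad\text{acts by $1$ on }M_H^+[w]\text{ and by }\lambda=\pi'/\pi\ne1\text{ on }M_H^-[w].
\end{equation}

A \emph{frame} of $M$ is a family of lines $\ell_s\subset M[s]$, indexed by the transpositions, such that for each $3$-cycle $c$ the three lines $x_{c,s}\ell_s$ coincide.

\begin{lema}\label{le:frame}
The submodule $E$ generated by a frame satisfies $E[w]=p^i_{kl}\ell_{kl}+p^j_{kl}\ell_{kl}$. In particular $d(E)\le2$.
\end{lema}

\begin{proof}
The line $\Lambda_r=p^r_s\ell_s\subset M[w]$ does not depend on $s$. By \eqref{eq:diag}, $\Lambda_i=\Lambda_k$ and $\Lambda_j=\Lambda_l$. So $E_w=\Lambda_i+\Lambda_j$ depends only on $w$. For $H=H_{kl}$, let $E_H$ be the submodule of $M|_H$ generated by $\ell_{kl}$. If $\xi$ spans $\Lambda_i$, then $E_H[w]$ is spanned by the components of $\xi$ in $M_H^\pm$. By \eqref{eq:rho} it is spanned by $\xi$ and $\rho\xi$. Thus $E_H[w]=E_w$.

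We claim that for every $g\ne e$ the space $E_H[g]$ is the same for all hexads $H\ni g$. We have just seen this for $4$-cycles. If $g$ is even, the hexads through $g$ can be listed so that consecutive ones share an edge from $g$ to a $4$-cycle, and the arrows of this edge are bijective. If $g=(jl)$, the two spaces are the preimages of $E_w$ under $p^i_{jl}$ and $p^k_{jl}$, which agree by \eqref{eq:diag}.

Call the common space $E_g$, and put $E_e=\sum_sx_sE_s$. Every edge not ending at $e$ lies in a hexad, so its arrows respect the spaces $E_g$. By \eqref{eq:R1} and the relation $s\to t$, we also have $x_tx_sE_s\subset E_t$. Hence $\bigoplus E_g$ is a submodule, and it equals $E$.
\end{proof}

Put $N_s=\ker(x_s:M[s]\to M[e])$. A \emph{section} of $M$ is a family of non-zero vectors $z_{kl}\in N_{kl}$ such that $z_{ik}$, $z_{kl}$, $z_{li}$ have the same image in $M[(ikl)]$, for all orderings. It is \emph{even} if $z_{lk}=z_{kl}$ for all $k,l$, and \emph{odd} if $z_{lk}=-z_{kl}$ for all $k,l$. For example, $(n_{kl})$ is an even section of $P$, and $(v_{kl})$ is an odd section of $L$.

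\begin{lema}\label{le:section}
The non-trivial composition factors of the submodule generated by an even, respectively odd, section are among those of $P$, respectively $L$, counting multiplicities.
\end{lema}

\begin{proof}
Let $(z_{kl})$ be even, and let $E\subset M\oplus P$ be generated by the vectors $(z_{kl},n_{kl})$. Then $E$ maps onto $P$, and $d(E)\le2$ by Lemma \ref{le:frame}. So the kernel is concentrated at $e$. The submodule in question is a quotient of $E$, and the claim follows.

The same argument works in the odd case, with $M\oplus L$, once we know that an odd section generates a submodule with $d=1$. Let $\nu_{ijkl}=p^i_{kl}z_{kl}$. By \eqref{eq:diag}, $\nu_{klij}=\nu_{ijkl}$. The relations $(kl)\to w$ and $(ij)\to w$ now give
$$x_{w,\tau}x_{\tau,(kl)}z_{kl}=-\nu_{ijkl}-\nu_{jkli}=x_{w,\tau}x_{\tau,(ij)}z_{ij}.$$
So $x_{\tau,(kl)}z_{kl}=x_{\tau,(ij)}z_{ij}$ for all orderings. Exchanging $i$ and $j$ shows that both sides vanish. Then $\nu_{jkli}=-\nu_{ijkl}$, and Lemma \ref{le:frame} gives $d=1$.
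\end{proof}

Our next aim is to find sections in simple modules. We say that $M$ is \emph{reduced} if, for each $i$, no non-zero vector of $M[e]$ is killed by the three $x_t$ with $t\in T_i$. Extensions of reduced modules are reduced.

\begin{lema}\label{le:reduced}
Every simple module $M\not\simeq\ku_e$ is reduced.
\end{lema}

\begin{proof}
Suppose that $0\ne m\in M[e]$ is killed by the $x_t$ with $t\in T_l$. Then $M$ is a quotient of $I=A\delta_e/\sum_{t\in T_l}Ax_t\delta_e$. The associated graded module of $I$ is a quotient of $\toba_4\ot_{\toba_3}\ku$, so $\dim I\le48$.

Adjoin to $L$ a vector $v_e$ at $e$. Set $x_tv_e=0$ for $t\in T_l$ and $x_{(rl)}v_e=v_{rl}$ for $r\neq l$, and let all arrows into $e$ be zero. This defines a module, which is a quotient of $I$. So $\ku_e$, $L$ and $M$ are three different composition factors of $I$. It follows that $\dim M\le24$, that is, all $M[g]$ are lines.

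Some $x_{(rl)}m$ is non-zero, and then all three are, by the relations $e\to(rr'l)$. By \eqref{eq:R1}, the arrows from the $(rl)$ to $e$ vanish. The relations $(rr'l)\to e$ show that the other three arrows into $e$ vanish too. Thus $\bigoplus_{g\ne e}M[g]$ is a proper non-zero submodule, a contradiction.
\end{proof}

\begin{lema}\label{le:transport}
Let $M\ne0$ be reduced. For transpositions $s,t\in T_i$ there is a unique isomorphism $\iota_{t,s}:N_s\to N_t$ such that $x_{c,t}\iota_{t,s}=x_{c,s}$ on $N_s$ for both $3$-cycles $c\in T_i$. Moreover $N_s\ne0$ and $\dim N_s\ge d(M)-\frac12\dim M[e]$.
\end{lema}

\begin{proof}
Fix $c$ and $z\in N_s$. For each transposition $t\in T_i$ put $z_t=x_{c,t}^{-1}x_{c,s}z$. Since $f(t,c^{-1})=-f(t,c)$, the relation $s\to t$ shows that $c^{-1}$ gives the same vector $z_t$. If $t'\ne t$ is a transposition of $T_i$, the relation $t\to t'$ now gives
$$x_{t'}x_tz_t=-\bigl(f(t',c)+f(t',c^{-1})\bigr)z_{t'}=0.$$
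Also $x_tx_tz_t=0$. As $M$ is reduced, $x_tz_t=0$, and we set $\iota_{t,s}z=z_t$.

In particular all $N_s$ have the same dimension. If $M[e]=0$, then $N_s=M[s]\ne0$. Otherwise some $x_sM[e]\subset N_s$ is non-zero. For $s\ne t$ in $T_i$, the kernels of $x_s$ and $x_t$ on $M[e]$ meet in zero, by the relation $e\to c$. So one of them, say the first, has dimension at most $\frac12\dim M[e]$. It contains $x_sM[s]$, which gives the inequality.
\end{proof}

The transpositions are the vertices of an octahedron, two of them being adjacent when they do not commute. The spaces $N_s$ and the maps $\iota$ form a local system $N(M)$ on the graph of this octahedron. Its holonomy is trivial around the four faces given by the $T_i$. A subsystem of rank one is a frame.

Attaching to the graph these four triangles and the three equatorial squares, we get a closed surface of Euler characteristic $6-12+7=1$. This is the real projective plane, whose fundamental group has order $2$. We draw two consequences.

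\begin{Rem}\label{rem:RP2}
(a) A non-zero subsystem on which the equators have scalar holonomy contains a subsystem of rank one.

(b) If the equators have trivial holonomy, then $N(M)$ is a direct sum of subsystems spanned by even or odd sections. Indeed, the signs in the definition of an odd section have product $1$ around the equators and $-1$ around the face $(12),(13),(14)$. So even and odd sections correspond to the two characters of the fundamental group.
\end{Rem}

Let $h$ be the holonomy on $N_{kl}$ of the equator $(kl),(ik),(ij),(jl),(kl)$. Let $\rho'$ and $\lambda'$ be obtained from \eqref{eq:rho} by the substitution $i\leftrightarrow k$, $j\leftrightarrow l$; they belong to the hexad $H'=H_{ij}$. For $z\in N_{kl}$, let $z'\in N_{ij}$ be its transport through $(ik)$. By \eqref{eq:diag} we have $p^l_{ij}z'=-p^j_{kl}z$ and $p^k_{ij}z'=-p^i_{kl}hz$. Hence
\begin{equation}\label{eq:holonomy}
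p^i_{kl}\,h=\rho'^{-1}\rho\,p^i_{kl}\ \text{ on }N_{kl},\qquad p^k_{ij}N_{ij}=p^i_{kl}N_{kl}.
\end{equation}
With $q_{ij}(X)=(X-a_{ij})(X-a_{kl})$, the definitions give
$$\frac{\lambda}{\lambda'}=\frac{q_{ik}(a_{il})\,q_{ij}(a_{jk})}{q_{ik}(a_{jk})\,q_{ij}(a_{il})}.$$
The numerator minus the denominator is $(a_{il}-a_{jk})\gamma_{ijkl}$. Therefore
\begin{equation}\label{eq:lambda}
\lambda=\lambda'\iff\gamma=0.
\end{equation}

\begin{lema}\label{le:equator}
Let $M$ be reduced and $\gamma\ne0$. Then $h$ is diagonalizable, and
$$(h-1)N_{kl}=N_{kl}\cap M^-_{H_{kl}}=\ker(h-\lambda/\lambda').$$
This space $N'_{kl}$ depends only on the transposition $(kl)$, and the $N'_s$ form a subsystem $N'$.
\end{lema}

\begin{proof}
Let $Y=M_H^-[w]\cap M_{H'}^-[w]$. On $Y$ we have $\rho=\lambda$ and $\rho'=\lambda'$. Take $z\in N_{kl}$ and put $\xi=p^i_{kl}z$. By \eqref{eq:R1} and the relation $(kl)\to(ij)$, the vector $x_{\tau,(kl)}z$ is killed by both downward arrows. So it lies in $M_H^-[\tau]\cap M_{H'}^-[\tau]$. The edge from $\tau$ to $w$ belongs to both hexads, whence
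$$(\rho-1)\xi=x_{w,\tau}x_{\tau,(kl)}z\in Y.$$
Since $\xi\in p^k_{ij}N_{ij}$, we get $(\rho'-1)\xi\in Y$ in the same way. By \eqref{eq:holonomy},
$$p^i_{kl}(h-1)z=\rho'^{-1}(\rho-\rho')\xi\in Y.$$
Thus $(h-1)N_{kl}\subset N_{kl}\cap M_H^-$. If $z\in N_{kl}\cap M_H^-$, then $(\lambda-1)\xi=(\rho-1)\xi\in Y$, so $hz=(\lambda/\lambda')z$. Finally $\ker(h-\lambda/\lambda')\subset(h-1)N_{kl}$, because $\lambda\ne\lambda'$. This proves the equalities, and $(h-\lambda/\lambda')(h-1)=0$.

Exchanging $i,j$ keeps the hexad and changes the equator. Exchanging both $i,j$ and $k,l$ keeps the equator, up to orientation, and changes the hexad. So all four choices give the same subspace. Adjacent transpositions lie on a common equator, and transport along it preserves the image of $h-1$. Hence $N'$ is a subsystem.
\end{proof}

\begin{thm}\label{thm:regular}
Let $\ba$ be regular with $\gamma\ne0$. The simple $A$-modules are $\ku_e$, $L$, $L^\dagger$ and $P$. The module $P$ is projective.
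\end{thm}

\begin{proof}
Let $M\not\simeq\ku_e$ be simple. It is reduced by Lemma \ref{le:reduced}. If $N'=0$, then $M$ has an even or odd section by Remark \ref{rem:RP2} (b). So $M\simeq P$ or $M\simeq L$ by Lemma \ref{le:section}.

If $N'\ne0$, it contains a frame by Remark \ref{rem:RP2} (a). As $\ell_{kl}\subset M^-_{H_{kl}}$, the lines $p^i_{kl}\ell_{kl}$ and $p^j_{kl}\ell_{kl}$ coincide. So $d(M)=1$ by Lemma \ref{le:frame}, and $M|_H=M_H^-$ for every hexad $H$. The simple module $M^\dagger$ then has $d=1$ and $N'=0$. By the first case $M^\dagger\simeq L$. This completes the list, and shows that $P^\dagger\simeq P$.

Next, let $0\to S\to M\to S'\to0$ be exact, with $S,S'\in\{L,P\}$. Then $M$ is reduced, and $\dim N_s\ge2$ by Lemma \ref{le:transport}. The systems $N(L)$ and $N(P)$ have rank one, so $N(M)$ is an extension of $N(S')$ by $N(S)$. The holonomies of the equators are thus unipotent, hence trivial by Lemma \ref{le:equator}. Therefore $N(M)$ is spanned by two sections, each even or odd. By Lemma \ref{le:section} they generate simple submodules. These are distinct, since each has $N$ of rank one. So the sequence splits. We obtain
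$$\Ext^1(P,P)=\Ext^1(L,P)=0,\qquad \Ext^1(L^\dagger,P)\simeq\Ext^1(P,L)=0.$$

Finally, let $0\to P\to M\to\ku_e\to0$ be exact, and take $m\in M[e]-P$. By \eqref{eq:R1}, $x_sm=c_sn_s$ for some scalars $c_s$. The relations $e\to(ikl)$ give $c_{ik}+c_{kl}+c_{il}=0$. The solutions of these four equations form a plane, and $P[e]$ maps injectively to it. Subtracting a vector of $P[e]$ from $m$, we can make all $c_s$ zero. So $\Ext^1(\ku_e,P)=0$. Hence $P$ is injective, and thus projective.
\end{proof}

\subsection{Case $\ba$ arbitrary}

\begin{prop}\label{prop:classes}
For every $\ba$ we have
$$[A]=480[\ku_e]+240[L]+240[L^\dagger]+48[P].$$
If $\gamma=0$, then $[P]=2[\ku_e]+[L]+[L^\dagger]$.
\end{prop}

\begin{proof}
For the first formula we may assume, by Remark \ref{rem:closed}, that Theorem \ref{thm:regular} applies. By Lemma \ref{le:symmetric}, $[A:P]=48$ and $[A:L]=[A:L^\dagger]$. Comparing dimensions at $g\ne e$ and at $e$ gives $576=2[A:L]+96$ and $576=[A:\ku_e]+96$. Remark \ref{rem:closed} also shows that $[P^\dagger]=[P]$ for every $\ba$.

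For the second formula we may assume that $\ba$ is regular, by Lemma \ref{le:parameters} (c). The module $L^\dagger$ is reduced, and its equators have holonomy $\lambda/\lambda'=1$ by \eqref{eq:holonomy} and \eqref{eq:lambda}. So it has an even or odd section. By Lemma \ref{le:section} this section is not odd, and $L^\dagger$ is a composition factor of $P$. Since $[P^\dagger]=[P]$, so is $L$. What remains is concentrated at $e$ and has dimension $2$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\ba\in\ku^6$ be arbitrary.
\begin{enumerate}
\item[(a)] The following is a complete list of pairwise non-isomorphic simple $\cA_{[\ba]}$-modules:
\begin{itemize}
\item $L_C$, of dimension $|C|$, for each linkage class $C\subset\Sn_4$;
\item $L_{C_0}^\dagger$, if $4$ does not divide $|\Sn_4^\ba|$;
\item $P$, of dimension $48$, if $\gamma\neq0$.
\end{itemize}
\item[(b)] If $\gamma\ne0$, then $P$ is projective. Put $r=480$ if $\gamma\ne0$, and $r=576$ if $\gamma=0$. The projective covers of $L_{C_0}$ and $L_{C_0}^\dagger$ have dimension $r/2$, and those of the other $L_C$ have dimension $r$. The projective covers are also the injective hulls.
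\item[(c)] Let $g$ lie in the class $C$. The Verma module $M_g$ is the direct sum of $\cP(L_C)$, of $\cP(L_C^\dagger)$ if $C=C_0$, and of two copies of $P$ if $\gamma\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Every simple module is a composition factor of $A$. So (a) follows from Propositions \ref{prop:factors} and \ref{prop:classes} and Lemma \ref{le:P}. The same results give the multiplicities $[A:S]$, and (b) follows by Lemma \ref{le:symmetric}. The module $M_g$ is projective, and the multiplicity of $\cP(S)$ in it is $\dim\Hom_A(M_g,S)=\dim S[g]$. This gives (c).
\end{proof}

\begin{Rem}\label{rem:table}
Say that $\ba$ \emph{has a star} if $a_{ij}=a_{ik}=a_{il}$ for some $i$. The linkage classes can be read from the proof of Proposition \ref{prop:factors} and the table of labels. Also, $\gamma=0$ if $\ba$ has a star or is fixed by an odd permutation. The dimensions of the simple modules are then as follows; exponents count repetitions.
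$$
\begin{array}{l|l|l}
\Sn_4^\ba&\text{without a star}&\text{with a star}\\\hline
\text{trivial}&1,\ 23^2,\text{ and $48$ if }\gamma\ne0&1,\ 5,\ 18^2\\
\text{order }2&1^2,\ 22^2,\text{ and $48$ if }\gamma\ne0&1^2,\ 4,\ 18^2\\
\text{order $4$, normal}&1^4,\ 20,\ 48&\\
\text{order $4$, not normal}&1^4,\ 4,\ 16&1^4,\ 4^5\\
\text{order }6&&1^6,\ 18^2\\
\text{order }8&1^8,\ 16&\\
\Sn_4&&1^{24}
\end{array}
$$
\end{Rem}

\section{The other Hopf algebras with coradical $\ku^{\Sn_4}$}\label{sec:other}

By \cite[Theorem 1.1]{GV}, a finite dimensional Hopf algebra with coradical $\ku^{\Sn_4}$, other than $\ku^{\Sn_4}$, is either some $\cA_{[\ba]}$ or belongs to one of the families $\cH^\chi$ and $\widetilde\cH$ recalled below. We only need their algebra structure.

\subsection{Transpositions with the non-constant cocycle}

The algebra $\cH^\chi_{[\ba]}$ is generated by $\ku^{\Sn_4}$ and elements $x_{ij}=-x_{ji}$ of degree $(ij)$, with the deformed Fomin--Kirillov relations
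$$x_{ij}^2=f_{(ij)},\qquad x_{ij}x_{kl}=x_{kl}x_{ij},\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0.$$
The twisting of Vendramin \cite{Ve} gives an isomorphism of algebras $\cH^\chi_{[\ba]}\simeq\cA_{[\ba]}$, as follows. Take anticommuting elements $\xi_1,\dots,\xi_4$ of square $1$ in a Clifford algebra. The elements $\Gamma_{ij}=(\xi_i-\xi_j)/\sqrt2$ generate a double cover of $\Sn_4$. They satisfy $\Gamma_{ij}^2=1$, $\Gamma_{ij}\Gamma_{kl}=-\Gamma_{kl}\Gamma_{ij}$ and $\Gamma_{ij}\Gamma_{jk}=\Gamma_{jk}\Gamma_{ki}$. Choose lifts $\hat g$, and define signs by $\Gamma_{ij}\hat g=\sigma_{ij}(g)\widehat{(ij)g}$. The substitution $x_{ij}\mapsto x_{(ij)}\sigma_{ij}$ turns one presentation into the other. So Theorem \ref{thm:main} holds for $\cH^\chi_{[\ba]}$.

\subsection{The class of $4$-cycles}

Write $\Sn_4=K\rtimes\Sn_3$, with $K$ the normal subgroup of order $4$. Let $s_1,s_2,s_3$ be the transpositions of $\Sn_3$. Fix $\mu\in\ku^3$ and put $\mu_\sigma=\mu_\alpha$ for $\sigma\in Ks_\alpha$. The algebra $\widetilde\cH_{[\mu]}$ is generated by $\ku^{\Sn_4}$ and elements $x_\sigma$, one for each $4$-cycle. We index them so that $x_\sigma\delta_g=\delta_{\sigma g}x_\sigma$. The other relations are
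$$x_\sigma^2=0,\qquad x_\sigma x_{\sigma^{-1}}+x_{\sigma^{-1}}x_\sigma=\sum_g(\mu_\sigma-\mu_{g^{-1}\sigma g})\delta_g,\qquad \sum_{\sigma\sigma'=c}x_\sigma x_{\sigma'}=0$$
for every $3$-cycle $c$.

We compare $B_-=\widetilde\cH_{[\mu]}$ with $B_+=\cA_{[\ba]}$, where $a_t=\mu_t/2$. A connection between the Nichols algebras of transpositions and of $4$-cycles, through the Brauer--Picard group, is pointed out in \cite{LP}. Here we use an explicit functor. Let $B$ be the $72$-dimensional algebra of \cite{AV2} with parameter $\mu$, and let $y_\alpha$ be its generator of degree $s_\alpha$. Below, an involution is any operator of square $1$.

\begin{lema}\label{le:Bpm}
A $B_\pm$-module is the same as a $B$-module $Q$ with commuting involutions $\epsilon_1^g,\epsilon_2^g,\epsilon_3^g$ of product $1$ on each $Q[g]$, such that for $h=s_\alpha g$ and $\beta\ne\alpha$,
\begin{equation}\label{eq:eps}
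y_\alpha\epsilon^g_\alpha=\pm\epsilon^h_\alpha y_\alpha,\qquad (y_\alpha\epsilon^h_\beta y_\alpha)\,\epsilon^g_\beta=\mp\,\epsilon^g_\beta\,(y_\alpha\epsilon^h_\beta y_\alpha).
\end{equation}
\end{lema}

\begin{proof}
Let $\chi_\alpha$ be the non-trivial character of $K$ fixed by $s_\alpha$. The involutions amount to a refinement of the $\Sn_3$-grading to an $\Sn_4$-grading, with $\epsilon_\alpha^g$ acting by $\chi_\alpha(v)$ in degree $vg$, $v\in K$. The first condition says that $y_\alpha=x+x'$, where the degrees of $x$ and $x'$ are the two transpositions, respectively the two $4$-cycles, of $Ks_\alpha$. If $\beta'$ is the third index, then $\epsilon_\beta y_\alpha\epsilon_{\beta'}$ equals $x-x'$ up to sign. The second condition says that this operator anticommutes with $y_\alpha$, that is, $x^2=x'^2$. Together with this equation, the homogeneous components of the relations of $B$ are equivalent to the relations of $B_\pm$.
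\end{proof}

We regard $\epsilon^g_\alpha$ as attached to the edge $\{g,s_\alpha g\}$ at its end $g$. Given the first condition, the second is unchanged if $\beta$ is replaced by $\beta'$ at one end only. So for $B_-$ it holds on an edge as soon as, at one of its ends, the involution of some other edge is a scalar.

Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and consider the Mermin--Peres square \cite{Me} in the form
$$\begin{matrix}X\ot1&1\ot X&X\ot X\\1\ot Z&Z\ot1&Z\ot Z\\-X\ot Z&-Z\ot X&XZ\ot ZX.\end{matrix}$$
Its entries are symmetric involutions of $\ku^4$. Two of them commute if they share a row or a column, and anticommute otherwise. The rows have product $1$ and the columns have product $-1$. Index the rows by the even elements of $\Sn_3$ and the columns by the odd ones. Let $\eta^g_\alpha$ be $\sgn(g)$ times the entry at $\{g,s_\alpha g\}$, and define
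$$FQ=Q\ot\ku^4,\qquad\text{with the operators }y_\alpha\ot1\text{ and }\epsilon^g_\alpha\ot\eta^g_\alpha.$$
This reverses both signs in \eqref{eq:eps}. So $F$ is an exact functor from $B_\pm$-modules to $B_\mp$-modules. Since the $\eta^g_\alpha$ are symmetric involutions,
\begin{equation}\label{eq:adj}
\Hom(FQ,Q')\simeq\Hom(Q,FQ').
\end{equation}
The operators $\eta^g_\alpha\ot\eta^g_\alpha$ commute with each other. Hence $F^2Q$ is a direct sum of sixteen modules, each obtained from $Q$ by changing the signs of some involutions.

We now construct simple $B_-$-modules. Call a $B_-$-module \emph{scalar} if it is simple over $B$ and all its involutions are scalars. By \cite[Section 3]{AV2}, the simple $B$-modules have dimensions $1^6$, or $1^2,4$, or $1,5$, according as $\mu$ has one, two or three distinct entries. Those of dimension $4$ and $5$ are supported on a circuit of length $4$ and on $\Sn_3-\{e\}$, with all arrows non-zero. The only condition on the signs is that they be opposite at the two ends of each edge of the support. So a simple $B$-module of dimension $1$ gives $4$ scalar modules, and one of dimension $4$ or $5$ gives $16$.

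\begin{lema}\label{le:24}
If the $\mu_\alpha$ are distinct, then $B_-$ has four non-isomorphic simple modules $S_\theta$ of dimension $24$.
\end{lema}

\begin{proof}
Fix a $3$-cycle $c\in\Sn_3$. Write the label of the edge $\{s_\alpha,c\}$ as $z_\alpha^2$. Then $z_\alpha\ne0$, $\sum z_\alpha^2=0$, and the label of $\{s_\alpha,c^{-1}\}$ is $-z_\alpha^2$. Let $r_1,r_2,r_3$ be anticommuting involutions of $\ku^2$ with $r_1r_2r_3=\sqrt{-1}$. Put $z=\sum z_\alpha r_\alpha$ and $t_\alpha=z_\alpha^{-1}r_\alpha z-1$. Then $z^2=0$ and
$$t_\alpha^2=1,\qquad t_\alpha r_\alpha=-r_\alpha t_\alpha,\qquad t_\alpha z=-z,\qquad zt_\alpha=z,\qquad\textstyle\sum z_\alpha^2t_\alpha=0.$$
For $\alpha\ne\beta$, the operator $t_\beta-t_\alpha$ is killed by $z$ on both sides, so it is a multiple of $z$. It is non-zero because $z_\beta^{-1}r_\beta-z_\alpha^{-1}r_\alpha$ is invertible.

Let $Q[g]=\ku^2$ for $g\ne e$. The arrows from $s_\alpha$ to $c$ and $c^{-1}$ are $1$ and $t_\alpha$, and the reverse arrows are $z_\alpha^2$ and $-z_\alpha^2t_\alpha$. Let $\Phi$ be the endomorphism of $\bigoplus_\alpha Q[s_\alpha]$ with components
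$$\Phi_{\beta\alpha}=z_\beta^2(t_\beta-t_\alpha)=-z_\beta^2(1-t_\beta t_\alpha).$$
Up to scaling its rows, $\Phi$ is a non-zero skew $3\times3$ matrix tensored with $z$, so it has rank $2$. Let $Q[e]$ be its image. The arrows into and out of $e$ are given by $\Phi$ and by the inclusion. The relations $s_\alpha\to s_\beta$ hold by construction, and the others follow from the identities above. So $Q$ is a $B$-module of dimension $12$.

Take signs $\theta_1,\theta_2,\theta_3$ with product $1$, and put $R_\alpha=r_\alpha\ot r_\alpha$; note that $R_1R_2R_3=-1$. We equip $S_\theta=Q\ot\ku^2$ with these involutions:
$$\begin{array}{l|c|c|c}
\text{edge}&\{s_\alpha,e\}&\{s_\alpha,c\}&\{s_\alpha,c^{-1}\}\\\hline
\text{at }s_\alpha&-\theta_\alpha&R_\alpha&-\theta_\alpha R_\alpha\\
\text{at the other end}&\theta_\alpha&-R_\alpha&-\theta_\alpha R_\alpha
\end{array}$$
The first condition of \eqref{eq:eps} is clear, and the second follows from the observation after Lemma \ref{le:Bpm}.

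The algebra acting at $c$ contains the $R_\alpha$. It contains the closed paths $t_\beta t_\alpha\ot1$, hence $z\ot1$. Conjugation by the $R_\alpha$ separates the three summands of $z\ot1$. So this algebra contains all $r_\alpha\ot1$ and $1\ot r_\alpha$, and is the full matrix algebra. The vertices other than $e$ are connected by bijective arrows, and $Q[e]$ is both a quotient and a subspace of $\bigoplus Q[s_\alpha]$. Thus $S_\theta$ is simple. The involutions at $e$ distinguish the four modules.
\end{proof}

\begin{thm}\label{thm:cycles}
The simple $\widetilde\cH_{[\mu]}$-modules are the scalar modules and, if the $\mu_\alpha$ are distinct, the four modules $S_\theta$, which are projective. According as $\mu$ has one, two or three distinct entries, their dimensions are
$$1^{24};\qquad 1^8,\ 4^{16};\qquad 1^4,\ 5^{16},\ 24^4.$$
\end{thm}

\begin{proof}
By Remark \ref{rem:table}, the simple $B_+$-modules have dimensions $1^{24}$, or $1^8,16$, or $1^4,20,48$. Let $S$ be a simple $B_-$-module and let $M$ be a simple submodule of $FS$. By \eqref{eq:adj}, $S$ is a quotient of $FM$.

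If $\dim M=1$, then $FM$ is a direct sum of modules of dimension $1$, so $S$ is scalar. If $\dim M$ is $16$ or $20$, choose a scalar module $S_0$ of dimension $4$ or $5$. Then $FS_0$ has the same dimension as $M$, and it vanishes in the degrees of the one-dimensional $B_+$-modules. Hence $FS_0\simeq M$. So $FM\simeq F^2S_0$ is a direct sum of scalar modules, and $S$ is again scalar.

There remains $M\simeq P$, which requires the $\mu_\alpha$ to be distinct. By the previous paragraph, every simple submodule of $FS_\theta$ is isomorphic to $P$. As $P$ is injective, $FS_\theta\simeq P\oplus P$. By \eqref{eq:adj}, $FP$ maps onto $\bigoplus_\theta(S_\theta\oplus S_\theta)$. Both have dimension $192$, so they are isomorphic, and $S$ is some $S_\theta$. Finally, $FP$ is projective by \eqref{eq:adj} and the exactness of $F$.
\end{proof}

\end{document}
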